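\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Multilinear commutators in profinite groups]{Multilinear commutators and procyclic coverings in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word in at least two variables and $G$ a profinite group. We show that the $w$-values of $G$ can be covered by fewer than $2^{\aleph_0}$ cosets of procyclic subgroups exactly when the verbal subgroup $w(G)$ is finite-by-procyclic. If the $w$-values are covered by countably many cosets of subgroups of rank at most $r$, then $w(G)$ has an open subgroup of rank at most $Cr$, where $C$ depends only on $w$. For $r\geq2$ one cannot in general take $C=1$.
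\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group and $w$ a group word. Write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the closed subgroup that they generate. By Baire's theorem, a countable covering of a profinite group by closed subgroups has an open member. A covering of $G_w$ need not have a member that is open in $w(G)$, and so it is less clear what it says about $w(G)$. We study this question for coverings by procyclic subgroups and their cosets.

Our words are the multilinear commutators. A variable is a multilinear commutator, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators with no variable in common. The number of variables is called the weight. The lower central words $\gamma_k$ and the derived words $\delta_k$ are examples. A profinite group is finite-by-procyclic if its quotient by some finite normal subgroup is procyclic. It has rank at most $r$ if all its closed subgroups are topologically $r$-generated.

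Fern\'andez-Alcober and Shumyatsky \cite{FS} showed that $G'$ is finite or cyclic when finitely many cyclic subgroups cover the commutators of an abstract group $G$. Cutolo and Nicotera \cite{CN} proved that the same hypothesis on the $\gamma_k$-values makes $\gamma_k(G)$ finite-by-cyclic. Finite procyclic coverings of commutators were treated in \cite{FMS}. Acciarri and Shumyatsky \cite{AS} then proved that countably many procyclic subgroups cover the commutators of a profinite group $G$ precisely when $G'$ is finite-by-procyclic. They recently obtained an analogue for coprime commutators \cite{AScop}.

For an arbitrary multilinear commutator $w$, Detomi, Morigi and Shumyatsky \cite{DMS1,DMS2} showed that $w(G)$ is virtually in a class $\mathcal C$ if countably many cosets of $\mathcal C$-subgroups cover $G_w$. Here $\mathcal C$ must be closed under subgroups, quotients and finite products of normal subgroups. Procyclic groups do not form such a class, and for procyclic coverings their theorem gives that $w(G)$ is virtually nilpotent of finite rank. Detomi, Klopsch and Shumyatsky \cite{DKS} proved that $w(G)$ is finite whenever $|G_w|<2^{\aleph_0}$.

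Our main result extends the theorem of \cite{AS} from $[x,y]$ to all multilinear commutators, from subgroups to cosets, and from countable coverings to all coverings of size less than the continuum.

\begin{theorem}\label{main}
Let $w$ be a multilinear commutator of weight at least two and $G$ a profinite group. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The subgroup $w(G)$ is finite-by-procyclic.
\item[(ii)] The set $G_w$ is covered by countably many procyclic subgroups.
\item[(iii)] The set $G_w$ is covered by fewer than $2^{\aleph_0}$ cosets of procyclic subgroups.
\item[(iv)] Every subset of $G_w$ of cardinality $2^{\aleph_0}$ has three distinct elements lying in one coset of a procyclic subgroup.
\end{itemize}
\end{theorem}

The bound in (iii) is best possible, since a finitely generated profinite group has at most $2^{\aleph_0}$ elements. Weight one must be excluded, as the dihedral group $\Z_3\rtimes C_2$ shows. Nor can multilinearity be omitted. Let $G=\Z_5^3\rtimes S_3$, where $S_3$ permutes a basis $e_1,e_2,e_3$. The set of values of $[x^3,y^6]$ is the union of the three subgroups $\Z_5(e_i-e_j)$, and these generate a copy of $\Z_5^2$.

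Problem 4.7 of \cite{ASsur} asks whether $w(G)$ has an open subgroup of rank at most $r$ if $G_w$ is covered by countably many subgroups of rank at most $r$. By Theorem \ref{main} the answer is positive for $r=1$. It is negative for every $r\geq2$. Let $p$ be odd, and let $K=C_2^2$ act on $A_1=\Z_p^{r-1}$, $A_2=\Z_p$ and $A_3=\Z_p$ through its three nontrivial characters. Put $A=A_1\oplus A_2\oplus A_3$ and $G=A\rtimes K$. Then $G'=\gamma_3(G)=A\cong\Z_p^{r+1}$. Every $z\in G$ centralizes some $A_i$, so $[x,y,z]$ lies in the sum of the other two summands. Thus three subgroups of rank at most $r$ cover the $\gamma_3$-values. However, the loss is never more than a constant factor.

\begin{theorem}\label{rank}
Let $w$ be a multilinear commutator of weight $n$ and $G$ a profinite group. If $G_w$ is covered by countably many cosets of subgroups of rank at most $r$, then $w(G)$ has an open subgroup of rank at most $(16n+16)^nr$.
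\end{theorem}

Linear growth in $r$ is clearly optimal, but we have not determined the best constant.

A variant of the last example answers a question raised in the introduction of \cite{AS}. Let $K=C_2^3$ act on $A=\Z_p^7$ through its seven nontrivial characters, and let $G=A\rtimes K$. Any two elements of $K$ lie in the kernel of one of these characters. Hence every commutator has a zero coordinate. So the commutators are covered by seven subgroups of the pro-$p$ group $G'=A$, none of which is open in $G'$.

Section 2 collects our tools. Section 3 contains the main step, a result on linear actions of abstract soluble groups. There we let each variable run over a term of the derived series, a device taken from \cite{FM,DMS1}. In Section 4 we apply that result to a group of continuous functions and settle the case where $w(G)$ is abelian. Theorem \ref{main} is proved in Section 5 and Theorem \ref{rank} in Section 6.

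\section{Preliminaries}

Throughout, $w$ is a multilinear commutator of weight $n\geq1$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and groups act on the right. Subgroups of profinite groups are closed unless we call them abstract.

For $X\subseteq G^n$ let $w\{X\}$ be the set of values of $w$ on $X$, and $w(X)$ the subgroup that they generate. If $X=X_1\times\dots\times X_n$, then $X(i,S)$ denotes the product with $X_i$ replaced by $S$. A subword of $w$ is evaluated on the factors that correspond to its variables. The following standard facts are proved by induction on $n$, using the Three Subgroup Lemma for (iii).

\begin{lemma}\label{basic}
Let $\N=N_1\times\dots\times N_n$, where the $N_i$ are normal subgroups of a group $G$, and let $M$ be normal in $G$.
\begin{itemize}
\item[(i)] The set $w\{\N\}$ is normal and closed under inversion. If $w=[u,v]$, then $[v,u]$ has the same set of values and $w(\N)=[u(\N),v(\N)]$.
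\item[(ii)] If $a,b\in\N$ differ at most in place $i$ and $a_iM=b_iM$, then $w(a)$ and $w(b)$ are congruent modulo $w(\N(i,M))$.
\item[(iii)] $[w(\N),M]\leq\prod_i w(\N(i,[N_i,M]))$.
\item[(iv)] $G^{(n)}\leq w(G)$.
\end{itemize}
\end{lemma}

We need two results from the literature.

\begin{lemma}[\cite{DMS2}, Lemma 2.5]\label{coset}
Let $H$ be a normal subgroup and $V$ a subgroup of $G$. Suppose that $w\{a_1H\times\dots\times a_nH\}\subseteq gV$. If $X$ is obtained from this product by replacing one or more factors by $H$, then $w(X)\leq V$.
\end{lemma}

\begin{theorem}[\cite{DKS}, Theorem 1.1]\label{concise}
If $G$ is profinite and $|G_w|<2^{\aleph_0}$, then $w(G)$ is finite.
\end{theorem}

The next lemma is an explicit version of \cite[Lemma 2.4]{DMS2}.

\begin{lemma}\label{tau}
For each $i$ there are words $g_1,\dots,g_n$, lying in the normal closure of $x_i$ in the free group on $x_1,\dots,x_n$, with the following property. Let $a,b\in G^n$ differ at most in place $i$. Let $\tau_i(a,b)$ be the tuple with $i$th entry $(a_ib_i^{-1})^{g_i(b)}$ and with $j$th entry $b_j^{g_j(b)}$ for $j\neq i$. Then
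$$w(a)=w(\tau_i(a,b))\,w(b).$$
\end{lemma}
\begin{proof}
For $n=1$ take $g_1=1$. The induction step follows from the identities
$$[x,y][z,y]^{-1}=[xz^{-1},y]^z,\qquad [y,x][y,z]^{-1}=[y,xz^{-1}]^{y^{-1}zy}.$$
Here $x$ and $z$ are the values at $a$ and $b$ of the half of $w$ that involves $x_i$, and $y$ is the value of the other half.
\end{proof}

Let $\widetilde G$ be the subgroup of the Cartesian power $G^{\Z}$ generated by the constant sequences and the sequences $t\mapsto g^t$, where $g\in G$. A \emph{$w$-sequence on $\N$} is a sequence $w(s_1,\dots,s_n)$ with $s_i\in\widetilde G\cap N_i^{\Z}$. Lemma \ref{basic}(i), applied in $\widetilde G$, shows that the set of these sequences is closed under inversion and is the same for $[u,v]$ and $[v,u]$. For $c\in G^{\Z}$ put $\partial c(t)=c(t)^{-1}c(t+1)$.

\begin{lemma}\label{poly}
Let $\N$ and $M$ be as in Lemma \ref{basic}, and let $K$ be a subgroup containing $w(\N(j,N_j\cap M'))$ for every $j$. Let $a\in\N$, $m\in M\cap N_i$ and $c(t)=w(a_1,\dots,a_im^t,\dots,a_n)$. Then $\partial^{n+1}c(t)\in K$ for all $t$.
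\end{lemma}
\begin{proof}
Let $\sigma$ be the shift automorphism of $G^{\Z}$, so that $\partial c=[c,\sigma]$. Let $\mu(t)=m^t$ and identify $G$ with the group of constant sequences. Inside $G^{\Z}\rtimes\langle\sigma\rangle$ put
$$\Gamma=\langle G,\mu,\sigma\rangle,\qquad\Gamma_2=\Gamma\cap(M')^{\Z},\qquad\Gamma_1=M\Gamma_2.$$
Both $\Gamma_1$ and $\Gamma_2$ are normal in $\Gamma$. Since $[G,\sigma]=1$ and $[\mu,\sigma]=m$, the element $\sigma$ centralizes $\Gamma/\Gamma_1$ and $\Gamma_1/\Gamma_2$. Hence its normal closure $\Sigma$ in $\Gamma$ satisfies $[\Gamma,\Sigma,\Sigma]\leq\Gamma_2$.

Now $c$ lies in the subgroup generated by the values of $w$ on $\prod_j(\Gamma\cap N_j^{\Z})$. Commute this subgroup $n+1$ times with $\Sigma$ and expand by Lemma \ref{basic}(iii). In each resulting factor some place $j$ has been commuted with $\Sigma$ at least twice, so that its entries lie in $(N_j\cap M')^{\Z}$. Therefore every factor lies in $K^{\Z}$.
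\end{proof}

The following construction lets us pass from a word to its subwords.

\begin{lemma}\label{pull}
Let $k$ be a field, $E$ a $kG$-module and $H\leq G$. Let $Y\subseteq G$ be nonempty and invariant under conjugation by $H$. Let $G$ act on the space $\widehat E$ of all maps $G\to E$ by $(fg)(y)=f(gyg^{-1})$. For $\xi\in E$ define $\hat\xi(y)=\xi y^{-1}$ if $y\in Y$, and $\hat\xi(y)=0$ otherwise. Then $\xi\mapsto\hat\xi$ is linear and injective. For $g\in H$ the map $\hat\xi g-\hat\xi$ vanishes outside $Y$, and
\begin{equation}\label{pulleq}
(\hat\xi g-\hat\xi)(y)=(\xi[g^{-1},y]-\xi)y^{-1}\qquad(y\in Y).
\end{equation}
In particular, $g\in H$ fixes $\hat\xi$ if and only if $[g,y]$ fixes $\xi$ for all $y\in Y$.
\end{lemma}
\begin{proof}
For $y\in Y$ we have $(\hat\xi g)(y)=\xi gy^{-1}g^{-1}$, which gives \eqref{pulleq}. The last statement is \eqref{pulleq} applied to $g^{-1}$, and the rest is clear.
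\end{proof}

Call three elements $x,y,z$ of a profinite group \emph{collinear} if they lie in one coset of a procyclic subgroup. This means that $\langle x^{-1}y,x^{-1}z\rangle$ has cyclic image in every finite quotient, so it is a closed condition. Call a subset \emph{thin} if each of its subsets of cardinality $2^{\aleph_0}$ has three distinct collinear elements. Subsets, left translates and continuous homomorphic images of thin sets are thin. Our substitute for Baire's theorem is the following case of an argument of Mycielski \cite{My}; compare \cite[Proposition 2.1]{DKS}.

\begin{lemma}\label{myc}
Let $\Omega$ be a nonempty profinite space and $f$ a continuous map from $\Omega$ to a profinite group, with thin image. Then there are nonempty open sets $O_1,O_2,O_3$ such that all triples in $f(O_1)\times f(O_2)\times f(O_3)$ are collinear.
\end{lemma}
\begin{proof}
Suppose not. Then any three nonempty open sets can be shrunk to nonempty clopen sets that give no collinear triple. By repeated shrinking we construct nonempty clopen sets $O_s$, indexed by finite binary strings, such that $O_{s0},O_{s1}\subseteq O_s$ and no three distinct strings of the same length give a collinear triple. By compactness, each infinite string has a point in the intersection of the corresponding sets; choose one. The images of the points chosen for three distinct strings are never collinear. In particular these $2^{\aleph_0}$ images are distinct, a contradiction.
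\end{proof}

\begin{lemma}\label{elem}
Let $G$ be a profinite group with $G_w$ thin. If $w(G)$ has an open elementary abelian $p$-subgroup $A$, then $w(G)$ is finite.
\end{lemma}
\begin{proof}
Let $g\in w(G)$ and $X=A\cap g^{-1}G_w$. Choose $T\subseteq X$ maximal without three distinct collinear elements. Then $|T|<2^{\aleph_0}$. Each element of $X\setminus T$ lies in the coset of size $p$ determined by two distinct elements of $T$, so $|X|<2^{\aleph_0}$. Now apply Theorem \ref{concise}.
\end{proof}

\section{On soluble groups}

In this section $G$ is an abstract soluble group. A \emph{derived product} is a product $\N=N_1\times\dots\times N_n$ of terms of the derived series of $G$. Call $Z\subseteq\N$ \emph{stable} if the conditions $a\in Z$ and $\tau_i(a,b)\in Z$ imply $b\in Z$, whenever $a,b\in\N$ differ at most in place $i$. By Lemma \ref{tau}, the set $\{a\in\N\mid w(a)\in H\}$ is stable for every subgroup $H$.

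\begin{lemma}\label{two}
A derived product is not the union of two proper stable subsets.
\end{lemma}
\begin{proof}
Let $Z_1,Z_2$ be proper stable subsets of $\N$. Call a product $X=X_1\times\dots\times X_n\subseteq\N$ \emph{good} if it is contained in neither of them. Say that the place $i$ is \emph{idle for $Z_j$} in $X$ if membership in $Z_j$ of a tuple from $X$ does not depend on its $i$th entry. Idle places remain idle when the factors are made smaller.

We claim that for every $s\geq0$ there is a good product $X$ with the following two properties. All its factors are invariant under conjugation by $G^{(s)}$. For each $i$, either $i$ is idle for one of $Z_1,Z_2$, or $X_i=G^{(t)}$ with $t\geq s$.

For $s=0$ take $X=\N$. Suppose that $X$ works for $s$, and put $L=G^{(s)}$. We treat in turn the places $i$ with $X_i=L$, keeping all factors $L$-invariant. Put
$$H_j=\{g\in L\mid X(i,gL')\subseteq Z_j\}.$$
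Let $g,h\in H_j$ and $b\in X(i,g^{-1}hL')$, and obtain $a$ from $b$ by changing the $i$th entry to $h$. Then $a\in Z_j$. The conjugating elements in Lemma \ref{tau} lie in $L$, so $\tau_i(a,b)\in X(i,gL')\subseteq Z_j$. Thus $b\in Z_j$, which shows that $g^{-1}h\in H_j$. Since $X$ is good, $H_j$ is empty or a proper subgroup of $L$.

If $H_1$ and $H_2$ are both empty, replace $X$ by the good product $X(i,L')$. Otherwise $X(i,L')\subseteq Z_j$ for some $j$. Choose $g\in L\setminus(H_1\cup H_2)$ and replace $X$ by the good product $X(i,gL')$. If two of its tuples $a,b$ differ only in place $i$, then $\tau_i(a,b)\in X(i,L')\subseteq Z_j$. Hence $i$ is now idle for $Z_j$. This proves the claim.

Take $s$ with $G^{(s)}=1$. Then every place is idle for $Z_1$ or for $Z_2$. Choose $a\in X\setminus Z_1$ and $b\in X\setminus Z_2$. The tuple that agrees with $b$ in the places idle for $Z_1$, and with $a$ elsewhere, lies in neither $Z_1$ nor $Z_2$.
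\end{proof}

From now on $k$ is a field of characteristic zero. The next lemma rests on the linearity observed in \cite[Proposition 7]{DMS1}.

\begin{lemma}\label{one}
Let $\psi\colon w(G)\to k$ be a nonzero homomorphism. There are $a\in G^n$ and $i$ such that $\psi(w(a))\neq0$ and
$$\psi(w(a_1,\dots,a_i^t,\dots,a_n))=t\,\psi(w(a))\qquad(t\in\Z).$$
\end{lemma}
\begin{proof}
Choose a minimal derived product $\N$ with $\psi(w(\N))\neq0$. Let $N_i$ be its smallest factor, and take $a\in\N$ with $\psi(w(a))\neq0$. By Lemma \ref{basic}(ii), the function $\psi w$ on $\N$ depends only on the cosets of the entries modulo the subgroups $N_j'$. So it is unchanged when the entries are conjugated by elements of $N_i$. By Lemma \ref{tau} it is a homomorphism in the $i$th variable.
\end{proof}

Let $\Delta$ be a two-dimensional subspace of a $kG$-module. A subset of $G$ \emph{has a fixed line} if all its elements fix a common nonzero vector of $\Delta$. The subspace $\Delta$ is not assumed to be invariant.

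\begin{proposition}\label{plane}
Let $\Delta$ be a two-dimensional subspace of a $kG$-module $E$, and let $\N$ be a derived product such that $w(\N)$ has no fixed line. Then one of the following holds.
\begin{itemize}
\item[(a)] Some element of $w\{\N\}$ has no fixed line.
\item[(b)] There are a $w$-sequence $c$ on $\N$, a basis $\xi,\eta$ of $\Delta$, a nonzero $f\in E$ and a nonconstant polynomial $\epsilon$ over $k$ such that
$$\xi c(t)=\xi+f,\qquad\eta c(t)=\eta+\epsilon(t)f\qquad(t\in\Z).$$
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$. Passing to a smaller derived product, we may assume that each $w(\N(i,N_i'))$ has a fixed line. Suppose that both (a) and (b) fail. Then for each $a\in\N$ the linear map
$$\rho(a)\colon\Delta\to E,\qquad\zeta\mapsto\zeta w(a)-\zeta,$$
has rank at most one.

Let $K$ be the largest normal subgroup of $G$ that fixes $\Delta$ pointwise, and let $L$ be the smallest factor of $\N$. For a term $M\leq L$ of the derived series put $W_i(M)=w(\N(i,M\cap N_i'))$. This is a normal subgroup with a fixed line. Note that
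\begin{equation}\label{NM}
[N_i,M]\leq M\cap N_i'.
\end{equation}

\medskip
\noindent\emph{Case 1: $W_i(L)\leq K$ for all $i$.}

Suppose first that $n=1$, so that $L'\leq K$. Choose $g\in L$ not fixing $\Delta$ pointwise, and let $\eta$ span its fixed line. Choose $h\in L$ moving $\eta$, and let $\xi$ span its fixed line. The element $gh^{-1}$ fixes some $\alpha\xi+\beta\eta\neq0$, which means that $\alpha(\xi g-\xi)=\beta(\eta h-\eta)$. After rescaling we have $\xi g-\xi=\eta h-\eta=f\neq0$. Since $L'\leq K$, we have $\xi gh=\xi hg$, and so $fh=f$. Then $c(t)=gh^t$ satisfies (b) with $\epsilon(t)=t$, a contradiction.

Now let $w=[u,v]$. By Lemma \ref{basic}(i) we may assume that some variable of $u$ runs over $L$, so that $u(\N)\leq L$. Apply Lemma \ref{pull} with $H=G$ and $Y=u\{\N\}$. The group $v(\N)$ has no fixed line in the image $\widehat\Delta$ of $\Delta$, so the induction hypothesis applies to $v$.

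Suppose that (b) holds for $v$, with data $c,\hat\xi,\hat\eta,f,\epsilon$. Choose $x\in Y$ with $f(x)\neq0$. By \eqref{pulleq} the $w$-sequence $[c(t)^{-1},x]$ satisfies (b), with $f(x)x$ in place of $f$. This is excluded, so (a) holds for $v$. Thus there is $y\in v\{\N\}$ such that $\{[x,y]\mid x\in u\{\N\}\}$ has no fixed line in $\Delta$.

Apply Lemma \ref{pull} to $E$ again, now with $H=L$ and $Y=\{y^g\mid g\in L\}$. The group $u(\N)$ has no fixed line in the new $\widehat\Delta$. As before, (b) cannot hold for $u$. So there is $x\in u\{\N\}$ such that $\{[x,y^g]\mid g\in L\}$ has no fixed line in $\Delta$. By \eqref{NM} and Lemma \ref{basic}(ii) this set lies in $K[x,y]$. Therefore $[x,y]$ has no fixed line, a contradiction.

\medskip
\noindent\emph{Case 2: $W_i(L)\not\leq K$ for some $i$.}

Let $M\leq L$ be the last term of the derived series for which some $W_i(M)$ is not contained in $K$. Write $M_i=M\cap N_i'$ and $W_i=W_i(M)$. Since $M'\leq N_j'$ and $W_j(M')\leq K$ for all $j$, Lemma \ref{poly} applies to $M$ and $K$. If $W_i\not\leq K$, the vectors of $\Delta$ fixed by $W_i$ form a line, which we call $\ell_i$.

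Let $F$ be the span of all $\zeta g-\zeta$ with $\zeta\in\Delta$ and $g\in w(\N)$. It is a $w(\N)$-submodule of $E$.

\begin{claim}\label{c0}
Each $W_i$ acts trivially on $F$.
\end{claim}
Let $W_i$ fix $0\neq\xi\in\Delta$, and let $F_\xi$ be the $w(\N)$-submodule spanned by all $\xi g-\xi$ with $g\in w(\N)$. Being normal, $W_i$ acts trivially on $F_\xi$. Since $\rho(a)$ has rank at most one, each $w(a)$ either fixes $\xi$ or fixes $\Delta$ pointwise modulo $F_\xi$. Both conditions define subgroups of $w(\N)$, and the first subgroup is proper. By Lemma \ref{two} the second is all of $w(\N)$. So $F=F_\xi$ and the claim follows.

\smallskip
Call the cosets of $M_1\times\dots\times M_n$ in $\N$ \emph{cells}. Two tuples are \emph{$i$-neighbours} if they lie in the same cell and differ at most in place $i$. Their values are then congruent modulo $W_i$. Hence, if $a,b$ are $i$-neighbours and $\rho(a)\neq\rho(b)$, then $\ell_i$ is defined and the two maps agree on it.

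\begin{claim}\label{c1}
If $a,b$ are $i$-neighbours and $\rho(a)\neq\rho(b)$, then both maps vanish on $\ell_i$.
\end{claim}
Take a basis $\xi,\eta$ of $\Delta$ with $\xi\in\ell_i$, and suppose that $f=\xi\rho(a)\neq0$. Write $b_i=a_im$ and put $c(t)=w(a_1,\dots,a_im^t,\dots,a_n)$. Then $c(t)\in W_iw(a)$, so $\xi c(t)=\xi+f$. By the rank condition, $\eta c(t)=\eta+\epsilon(t)f$ for some function $\epsilon\colon\Z\to k$, and $\epsilon(0)\neq\epsilon(1)$. The element $\partial c(t)$ lies in $W_i$ and so fixes $f$. It follows that
$$\eta\,\partial c(t)=\eta+(\epsilon(t+1)-\epsilon(t))f.$$
Repeating this and using Lemma \ref{poly}, we see that the $(n+1)$st difference of $\epsilon$ vanishes. So $\epsilon$ is a polynomial and (b) holds, a contradiction.

\begin{claim}\label{c2}
In any one cell, all nonzero maps $\rho(a)$ have the same kernel.
\end{claim}
Otherwise take a counterexample $a,b$ differing in as few places as possible, and let $j$ be one of these places. By minimality, replacing $a_j$ by $b_j$ changes $\rho(a)$, and replacing $b_j$ by $a_j$ changes $\rho(b)$. By Claim \ref{c1} both kernels equal $\ell_j$, a contradiction.

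\smallskip
If $\rho$ is not constant on a cell, call the kernel in Claim \ref{c2} the \emph{colour} of that cell. Other cells have no colour. A coloured cell contains $i$-neighbours with different maps $\rho$ for at least one $i$. By Claim \ref{c1} its colour is $\ell_i$ for every such $i$.

Coloured cells exist. Indeed, if $W_i\not\leq K$, then $\rho(a)\neq0$ for some $a\in\N(i,M_i)$, while $\rho$ vanishes on the neighbour of $a$ with $i$th entry $1$. Fix a colour $\ell$ that occurs. Let $Z_1$ be the set of $a\in\N$ such that $\rho(a)$ vanishes on $\ell$. Let $Z_2$ be the set of $a\in\N$ whose cell does not have colour $\ell$. These are proper subsets with union $\N$, and $Z_1$ is stable. So the following claim contradicts Lemma \ref{two} and completes the proof.

\begin{claim}
The set $Z_2$ is stable.
\end{claim}
Let $a,b\in\N$ differ at most in place $j$, and let $A,B,C$ be the cells of $a$, $b$ and $\tau_j(a,b)$. Suppose that $B$ has colour $\ell$ and $A$ does not. We must show that $C$ has colour $\ell$.

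Choose $i$-neighbours $b',b''\in B$ with $\rho(b')\neq\rho(b'')$. Then $\ell_i=\ell$. Replacing their $j$th entries by $a_j$, we obtain $i$-neighbours $a',a''\in A$. Since $A$ does not have colour $\ell_i$, we have $\rho(a')=\rho(a'')$.

Put $c'=\tau_j(a',b')$ and $c''=\tau_j(a'',b'')$. The conjugating elements of Lemma \ref{tau} for $b$, $b'$ and $b''$ are congruent modulo $M$. Hence $c',c''\in C$ by \eqref{NM}. By Claim \ref{c0} the elements $w(b)$, $w(b')$ and $w(b'')$ induce the same automorphism $\beta$ of $F$. Lemma \ref{tau} therefore gives $\rho(a')=\rho(c')\beta+\rho(b')$, and likewise for $a'',b'',c''$. Subtracting, we get
$$(\rho(c')-\rho(c''))\beta=\rho(b'')-\rho(b').$$
The right-hand side has kernel $\ell$. So $\rho$ is not constant on $C$, and the colour of $C$ is $\ell$.
\end{proof}

\section{On abelian verbal subgroups}

Here we prove the following case of Theorem \ref{main}, in which weight one is allowed.

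\begin{theorem}\label{abelian}
Let $G$ be a profinite group such that $G_w$ is thin and $W=w(G)$ is abelian. Then $W$ is finite-by-procyclic.
\end{theorem}

\begin{lemma}\label{phi}
Let $G$ be a counterexample to Theorem \ref{abelian}. Then there are a field $k$ of characteristic zero and an abstract homomorphism $\phi\colon W\to k^2$ such that $\phi(G_w)$ spans $k^2$ and every procyclic subgroup is mapped into a one-dimensional subspace.
\end{lemma}
\begin{proof}
By Lemma \ref{elem} each quotient $W/W^p$ is finite, so the Sylow subgroups of $W$ are finitely generated. If $W$ maps continuously onto $\Z_p^2$ for some $p$, take this map and $k=\mathbb Q_p$. Otherwise every Sylow subgroup is finite-by-procyclic. Since $W$ is not, $W/W^p$ is noncyclic for all $p$ in an infinite set $\pi$.

We make the following observation. Suppose that for infinitely many primes $p$ we are given a normal subgroup $K_p$ of $G$ with $W^p\leq K_p<W$. Then some $w$-value lies outside infinitely many $K_p$. Otherwise the image of $G_w$ in $\prod_pW/K_p$ would lie in the direct sum, which is countable. Theorem \ref{concise} would then make $W/\bigcap_pK_p$ finite.

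Apply this with $K_p=W^p$. After replacing $\pi$ by an infinite subset, we have $c\in G_w$ with $c\notin W^p$ for all $p\in\pi$. Now put $K_p=\langle c\rangle W^p<W$. We claim that some $c'\in G_w$ lies outside infinitely many of these subgroups. If infinitely many of them are normal in $G$, this is the observation. Otherwise infinitely many of the sets $G\setminus N_G(K_p)$ have Haar measure at least $1/2$. Then some $g$ lies in infinitely many of these sets, and we take $c'=c^g$.

Thus for infinitely many $p$ there is a continuous homomorphism $\phi_p\colon W\to\mathbb F_p^2$ taking $c,c'$ to the standard basis. Let $k$ be a nonprincipal ultraproduct of these fields $\mathbb F_p$, and let $\phi$ be induced by the maps $\phi_p$. If $h$ lies in the procyclic subgroup generated by $g$, then $\phi_p(h)\in\mathbb F_p\phi_p(g)$ for each $p$. Hence $\phi(h)\in k\phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
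Suppose that the theorem is false, and take $k$ and $\phi$ from Lemma \ref{phi}. Then $\phi$ maps each collinear triple of $W$ into an affine line. Let $\Delta$ be the dual space of $k^2$. Choose a finitely generated abstract subgroup $G_0$ of $G$ such that the images of its $w$-values span $k^2$.

Let $\Omega=\widehat{\Z}^{\mathbb N}$, with coordinate functions $t_1,t_2,\dots$. For a continuous map $\gamma\colon\Omega\to G$, the pointwise power $\gamma^{t_j}$ is again continuous. Let $\Gamma$ be the smallest abstract group of continuous maps $\Omega\to G$ that contains the constants from $G_0$ and is closed under all operations $\gamma\mapsto\gamma^{t_j}$. It is countable, and each of its elements depends on finitely many coordinates. It is also soluble, because $G$ is soluble by Lemma \ref{basic}(iv).

Let $c\in\Gamma_w$, and let $O\subseteq\Omega$ be nonempty and clopen. The image of $c$ lies in $G_w$, so Lemma \ref{myc} provides sets $O_1,O_2,O_3\subseteq O$. If $\phi c$ is not constant on $O_2$, choose points of $O_1$ and $O_2$ with distinct images under $\phi c$. Then $\phi c(O_3)$ lies on the line through these images. In either case there is $0\neq\lambda\in\Delta$ such that $\lambda\phi c$ is constant on a nonempty open subset of $O$. So the points near which some such $\lambda\phi c$ is constant form a dense open set. As $\Gamma$ is countable, Baire's theorem gives a point $\omega\in\Omega$ with the following property.
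\begin{itemize}
\item[$(*)$] For every $c\in\Gamma_w$ there is $0\neq\lambda\in\Delta$ such that $\lambda\phi c$ is constant near $\omega$.
\end{itemize}

Let $F$ be the space of all functions $\Omega\to k$ modulo those that are constant near $\omega$. The group $w(\Gamma)$ acts linearly on $\Delta\oplus F$ by
$$(\lambda,f)c=(\lambda,f+\lambda\phi c).$$
Let $E$ be the induced $k\Gamma$-module, and regard $\Delta$ as a subspace of $E$. An element $c\in w(\Gamma)$ fixes $\lambda\in\Delta$ exactly when $\lambda\phi c$ is constant near $\omega$. By $(*)$, every element of $\Gamma_w$ has a fixed line.

On the other hand, $w(\Gamma)$ has no fixed line. Given $\lambda\neq0$, apply Lemma \ref{one} to $G_0$ and $\lambda\phi$, and put $c=w(a_1,\dots,a_i^{t_1},\dots,a_n)$. Every neighbourhood of $\omega$ has points at which $t_1$ takes distinct integer values. So $\lambda\phi c$ is not constant near $\omega$.

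Therefore alternative (b) of Proposition \ref{plane} holds for $\Gamma$ and $\N=\Gamma^n$. Let $c(t)$ be the resulting $w$-sequence. The element $c(t)$ fixes $\alpha\xi+\beta\eta$ only if $\alpha+\beta\epsilon(t)=0$. Thus each nonzero $\lambda\in\Delta$ is fixed by $c(t)$ for only finitely many integers $t$.

The entries defining $c(t)$ are words in finitely many elements $\gamma\in\Gamma$ and their powers $\gamma^t$. Choose a coordinate $t_q$ on which none of these elements depends. Substituting $t_q$ for $t$, we obtain $\tilde c\in\Gamma_w$. By $(*)$, some $\lambda\phi\tilde c$ with $\lambda\neq0$ is constant on a basic open neighbourhood $O=\prod_jO_j$ of $\omega$. Let $t$ be one of the infinitely many integers in $O_q$. The map $c(t)$ does not depend on $t_q$, and it agrees with $\tilde c$ where $t_q=t$. Hence $\lambda\phi c(t)$ is constant on $O$, that is, $c(t)$ fixes $\lambda$. This is a contradiction.
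\end{proof}

\section{Main result}

In this section $n\geq2$ and $W=w(G)$. As in \cite{AS}, we use the subgroups $[A,c]$ for abelian normal $A$, and the fact that $G'$ centralizes every procyclic normal subgroup. Note also that an open subgroup of a normal subgroup of $G$ contains an open subgroup that is normal in $G$.

\begin{lemma}\label{Ac}
Let $G$ be a profinite group with $G_w$ thin, $A$ an abelian normal subgroup and $c\in G_w$. Then $[A,c]$ is finite-by-procyclic.
\end{lemma}
\begin{proof}
The abelian group $[A,c]=\{c^{-1}c^a\mid a\in A\}$ lies in $c^{-1}G_w$, so it is thin. Apply Theorem \ref{abelian} to this group and the word $x_1$.
\end{proof}

\begin{lemma}\label{virt}
Let $G$ be a profinite group with $G_w$ thin. If $W$ is virtually abelian, then it is finite-by-procyclic.
\end{lemma}
\begin{proof}
Let $A$ be an open abelian subgroup of $W$ that is normal in $G$. By Lemma \ref{elem}, applied to $G/A^p$, every Sylow subgroup $A_p$ of $A$ is finitely generated.

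Let $c\in G_w$. Being a commutator, $c$ has determinant one on the spaces $A_p\otimes\mathbb Q_p$ and $A/A^p$. By Lemma \ref{Ac}, the map $c-1$ has rank at most one on the first space for all $p$, and on the second for almost all $p$. On these spaces $c$ is therefore unipotent. Its order as an automorphism of $A$ divides $|W:A|$. So $c$ is trivial on $A_p\otimes\mathbb Q_p$, and $[A_p,c]$ is finite for every $p$. For almost all $p$ it is also trivial on $A/A^p$, and hence on $A_p$ by coprime action. Thus $[A,c]$ is finite.

Finitely many $w$-values generate $W$ modulo $A$, so $[A,W]$ is finite. The group $W/[A,W]$ is central-by-finite, and Schur's theorem shows that $W'$ is finite. Now apply Theorem \ref{abelian} to $G/W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite-by-procyclic group is a countable union of procyclic subgroups \cite[Proposition 2.12]{AS}, so (i) implies (ii). It is clear that (ii) implies (iii) and that (iii) implies (iv). Assume (iv), that is, assume that $G_w$ is thin.

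Apply Lemma \ref{myc} to the word map $G^n\to G$. We may take $O_1,O_2,O_3$ to be cosets of $N\times\dots\times N$ for one open normal subgroup $N$. Fix $c\in w\{O_1\}$, and let $V_j$ be generated by $c^{-1}w\{O_j\}$ for $j=2,3$. Collinearity gives $[V_2,V_3]=1$, and Lemma \ref{coset} gives $w(N)\leq V_2\cap V_3$. Thus $w(N)$ is abelian and $N$ is soluble.

So $W$ has an open soluble subgroup $S$ that is normal in $G$. We argue by induction on the derived length of $S$, the case $S=1$ being trivial. Let $A$ be the last nontrivial term of the derived series of $S$. By induction $W/A$ is finite-by-procyclic.

We claim that each $c\in G_w$ induces an automorphism of finite order on $A$. Choose an open procyclic subgroup $B/A$ of $W/A$ that is normal in $G/A$, and a positive power $b$ of $c$ lying in $B$. Subgroups of procyclic groups are characteristic, so $T=\langle b\rangle A$ and $C=C_A(T)=C_A(b)$ are normal in $G$.

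We have $A/C\cong[A,b]\leq[A,c]$. By Lemma \ref{Ac}, the group $A/C$ has an open procyclic subgroup $A_1/C$ that is normal in $G/C$. Since $W\leq G'$, this subgroup is central in $W/C$. The quotient $W/A_1$ is finite-by-procyclic, so $W/C$ is virtually abelian. By Lemma \ref{virt}, $W/C$ is finite-by-procyclic.

Hence $T/C$ is virtually procyclic. As $C\leq Z(T)$, the group $T$ has an open normal abelian subgroup $T_1$, say of index $m$. For $a\in A$, the elements $a^m$, $b^m$ and $[a,b^m]$ lie in $T_1$. Therefore
$$[a,b^{m^2}]=[a,b^m]^m=[a^m,b^m]=1,$$
which proves the claim.

The group $W/C_W(A)$ is finite-by-procyclic, so it has only countably many elements of finite order. By the claim, $w$ has countably many values in $G/C_W(A)$. By Theorem \ref{concise}, $C_W(A)$ is open in $W$. So $C_B(A)$ is open in $W$ too, and it is abelian because it is central-by-procyclic. Lemma \ref{virt} now gives (i).
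\end{proof}

\section{On subgroups of higher rank}

For Theorem \ref{rank} we replace Proposition \ref{plane} by an averaging argument. The idea of applying a spectral gap to each side of a commutator in turn appears in work of de la Salle \cite{dlS}. We write $\mathbb E$ for the mean over a finite set.

\begin{lemma}\label{gap}
Let $z$ be a multilinear commutator of weight $m$, let $Q$ be a finite group, and let $\xi$ be a vector in a finite-dimensional unitary $Q$-module. Let $\xi_0$ be the orthogonal projection of $\xi$ to the fixed space of $z(Q)$. Then
$$\mathbb E_{a\in Q^m}\|\xi z(a)-\xi\|^2\geq16^{1-m}\|\xi-\xi_0\|^2.$$
\end{lemma}
\begin{proof}
The left-hand side is $\langle\xi T,\xi\rangle$, where $T=\mathbb E_a(2-z(a)-z(a)^{-1})$ is central in the group algebra. Let $\pi$ be an irreducible unitary representation that is nontrivial on $z(Q)$, with character $\chi$. It suffices to show that $\pi(T)$ is a scalar $\delta\geq16^{1-m}$. We may assume that $\pi$ is faithful. With the matrix norm $\|P\|^2=\operatorname{tr}(PP^*)/\chi(1)$, we have $\delta=\mathbb E_a\|\pi(z(a))-1\|^2$. If $m=1$, then $\delta=2$.

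Let $z=[u,v]$, $U=u(Q)$, $V=v(Q)$ and $Z=[U,V]\neq1$. Note that
$$\|\pi([x,y])-1\|=\|\pi(x^y)-\pi(x)\|=\|\pi(y^x)-\pi(y)\|.$$
Apply the induction hypothesis, for $v$ and then for $u$, to the action of $Q$ on matrices by conjugation. A group element moves a vector by at most twice its distance from the fixed space of the group. We obtain
$$\delta\geq16^{1-m}\|\pi([x,y])-1\|^2\qquad\text{for all }x\in U,\ y\in V.$$
So it suffices to find $x\in U$ and $y\in V$ with $\operatorname{Re}\chi([x,y])\leq\chi(1)/2$.

Suppose that $[Z,U]\neq1$. By Clifford's theorem, $Z$ does not act by scalars in any irreducible constituent $\theta$ of $\chi_U$. The mean of $\theta([x,y])/\theta(1)$ over $x\in U$ and $y\in Z\leq V$ is $\langle\theta_Z,\theta_Z\rangle/\theta(1)^2$. This is at most $1/2$, again by Clifford's theorem. The case $[Z,V]\neq1$ is symmetric. In the remaining case $Z$ is central in $UV$, and every irreducible constituent $\lambda$ of $\chi_Z$ is linear and nontrivial. Then $\lambda([x,y])$ is a nontrivial bicharacter of $U\times V$, so its mean is at most $1/2$.
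\end{proof}

\begin{lemma}\label{codim}
Let $z,m,Q$ be as above and $s\geq0$. Let $k$ be a field whose characteristic is zero or is sufficiently large in terms of $z,Q,s$. Let $\Delta$ be a subspace of a $kz(Q)$-module $E$. If each element of $Q_z$ fixes pointwise a subspace of codimension at most $s$ in $\Delta$, then $z(Q)$ fixes pointwise a subspace of codimension at most $16^ms$ in $\Delta$.
\end{lemma}
\begin{proof}
Passing to a complement of the fixed vectors in $\Delta$, assume that $z(Q)$ fixes no nonzero vector of $\Delta$. Then $d=\dim\Delta\leq s|Q|$, and we must show that $d\leq16^ms$. We may assume that $\Delta$ generates $E$, so that $\dim E\leq s|Q|^2$. We may also assume that $k$ is algebraically closed. The assertion is now a first-order statement about $k$, so by the Lefschetz principle we may take $k=\mathbb C$.

Factor out the fixed space of $z(Q)$ from $E$, induce to $Q$, and choose an invariant inner product. The normal subgroup $z(Q)$ has no nonzero fixed vector in the resulting module. Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of $\Delta$. For $c\in Q_z$, the restriction of $c-1$ to $\Delta$ has rank at most $s$ and norm at most $2$. Hence $\sum_j\|\xi_jc-\xi_j\|^2\leq4s$. Lemma \ref{gap} gives $16^{1-m}d\leq4s$.
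\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Call a subgroup of $w(G)$ \emph{small} if it is normal in $G$ and has an open subgroup of rank at most $16^nr$. The least rank of an open subgroup is subadditive in extensions. So it suffices to show that $w(G)$ becomes finite after we factor out, one after another, at most $(n+1)^n$ small subgroups.

For a proper subset $I$ of $\{1,\dots,n\}$ and a normal subgroup $H$, let $w_I(H)$ be generated by the $w$-values whose entries outside $I$ lie in $H$. We treat the sets $I$ in order of size. For each $I$ we factor out at most $n^{n-|I|}$ small subgroups, so as to get $w_I(H)=1$ for some open normal $H$. In total this uses at most $(n+1)^n$ subgroups. At the end $G_w$ is finite by Lemma \ref{basic}(ii), and so $w(G)$ is finite by Theorem \ref{concise}.

Fix $I$, and let $H$ be an open normal subgroup with $w_J(H)=1$ for all sets $J$ already treated. A value whose entries outside $I$ lie in $H$ depends on the entries in $I$ only through their cosets modulo $H$. For each of the finitely many choices of these cosets, apply Baire's theorem to the corresponding set of tuples and then Lemma \ref{coset}. We obtain an open normal subgroup $U\leq H$ with the following property.
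\begin{itemize}
\item[$(**)$] The $w$-values whose entries in $I$ lie in prescribed cosets of $H$, and whose other entries lie in $U$, generate a subgroup of rank at most $r$.
\end{itemize}

If $I=\emptyset$, factor out $w(U)$. Otherwise $w(H)=1$, and so $U^{(n)}=1$. Consider the $n^{n-|I|}$ products $\N$ with $N_i=G$ for $i\in I$ and $N_l=U^{(s_l)}$ for $l\notin I$, where $0\leq s_l<n$. We factor out the subgroups $w(\N)$ in order of decreasing $\sum s_l$. The last of them is $w_I(U)$. It remains to show that $A=w(\N)$ is small when its turn comes.

By Lemma \ref{basic}(iii), the smallest factor of $\N$ centralizes $A$. It also contains $A$, so $A$ is abelian. By $(**)$ the group $A$ has finite rank. Let $k$ be $\mathbb Q_p$ for any $p$, or $\mathbb F_p$ for sufficiently large $p$. Let $\Delta$ be the space of continuous homomorphisms $A\to k$. It suffices to prove that $\dim\Delta\leq16^nr$. Let $A$ act on $\Delta\oplus k$ by $(\lambda,\alpha)a=(\lambda,\alpha+\lambda(a))$, and induce this module to $G$. The stabilizer of a nonzero $\lambda\in\Delta$ is the closed subgroup $\ker\lambda$.

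Let $z_1,\dots,z_q$ be the maximal subwords of $w$ whose variables all have indices in $I$. Number them so that more deeply nested subwords come first, and let $m_j$ be the weight of $z_j$. For $g=(g_i)_{i\in I}$, let $X_j(g)$ be obtained from $\N$ by restricting each variable $x_i$ of $z_{j+1},\dots,z_q$ to $g_iH$. We show by induction on $j$ that, for every $g$, the set $w\{X_j(g)\}$ fixes pointwise a subspace of $\Delta$ of codimension at most
$$r_j=16^{m_1+\dots+m_j}r.$$
For $j=0$ this follows from $(**)$. For $j=q$ it gives the required bound on $\dim\Delta$.

Let $j\geq1$. The word $w$ is obtained by commuting $z_j$ successively, on one side or the other, with subwords $v_1,\dots,v_e$. The sets $Y_t=v_t\{X_j(g)\}$ are invariant under conjugation by $H$. The word $v_1$ has a variable with index outside $I$ and contains none of $z_{j+1},\dots,z_q$. So $Y_1$ is a normal subset of $G$ contained in $H$.

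Apply Lemma \ref{pull} successively to $Y_e,\dots,Y_2$ with the subgroup $H$, and then to $Y_1$ with the subgroup $G$. This embeds $\Delta$ in a new $kG$-module. There an element $x\in G$ fixes $\lambda\neq0$ if and only if $\ker\lambda$ contains every element obtained from $w$ by substituting $x$ for $z_j$ and elements of $Y_t$ for the words $v_t$. In particular, the stabilizers of vectors of $\Delta$ are closed.

By the induction hypothesis, each $z_j$-value fixes pointwise a subspace of codimension at most $r_{j-1}$ in this copy of $\Delta$. Let $R$ be the normal subgroup generated by the $z_j$-values having at least one entry in $H$. It fixes $\Delta$ pointwise, because $w_J(H)=1$ for all $J\subsetneq I$. The word $z_j$ has finitely many values in $G/R$, so $z_j(G)/R$ is finite by Theorem \ref{concise}. Choose a finite quotient $Q$ of $G/R$ in which $z_j(G)/R$ embeds; the choice does not depend on $k$ or $g$. The $z_j(G)$-submodule generated by $\Delta$ is then a $kz_j(Q)$-module. By Lemma \ref{codim}, the group $z_j(G)$ fixes pointwise a subspace of codimension at most $r_j$ in $\Delta$. This is the assertion for $j$, and the theorem follows.
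\end{proof}

\end{document}
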